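\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\mathrm{Ch}^\bullet}
\newcommand{\Chq}{\mathrm{Ch}_h^\bullet}
\newcommand{\Sgd}{\k[[\g^\vee]]}
\newcommand{\Wq}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Duf}{\mathrm{Duf}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Rotation of the unknot and the Duflo character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markarian defined a Wilson loop invariant of knots for a Lie algebra with a
scalar product, and announced that its value on the unknot is given by the
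Duflo character. We give a short proof, which covers the underlying statement
about chain maps as well. Rotation of the unknot about its axis turns the
Stokes formula into a homotopy in the Cartan complex of the noncommutative
Weil algebra. The same algebra yields, in a few lines, his formula for the
first order deformation of the Hochschild differential.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{M} Markarian uses the quantum Chevalley--Eilenberg algebra of a Lie
algebra $\g$ with a scalar product to define an invariant of knots. A round
circle together with its axis gives a map
$$
\Phi\colon \Ch(\g,\Sgd)\to\Ch(\g,U\g)[[h]].
$$
The central statement \cite[Proposition 7]{M} is that $\Phi$ is chain homotopic
to the Duflo map. The value of the invariant on the unknot is
\cite[Proposition 8]{M}. Both come with sketches of proofs. These pass through a
calculation in the Hochschild complex \cite[Proposition 6]{M}, a
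Batalin--Vilkovisky operator, gluing of factorization complexes and holonomic
modules. We prove all three statements directly, and use no result of \cite{M}.

The argument is as follows. The map $\Phi$ is the expectation value of the
holonomy of a flat connection $\vartheta$ along the circle. We scale $\vartheta$
to zero, and compensate for the resulting curvature by working equivariantly
with respect to rotation about the axis. The Stokes formula then shows that
$\Phi$ is cohomologous to a plain exponential in a certain Cartan complex. The
same scaling shows this for the Duflo map, and the two are therefore homotopic.

The Kontsevich integral of the unknot was found in \cite{BLT}. That result does
not give the one proved here: the comparison \cite{Po,Le1} of configuration
space integrals with the Kontsevich integral involves the Bott--Taubes anomaly.
We know of no earlier complete proof of \cite[Propositions 7, 8]{M}. For related
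approaches see \cite{Kr}, the localization of the path integral in \cite{Be},
and the work \cite{CFG} on factorization homology and knot polynomials.

Several ingredients are borrowed. Subsection \ref{weil} is due to Alekseev and
Meinrenken \cite{AM1,AM2}; we include the proofs. Subsection \ref{cartan} is a
variant of their rigidity theorem, with a Koszul argument as in \cite{HP}. The
corrected holonomy is Bismut's Chern character \cite{Bi,GJP}. Proposition
\ref{valence} is Kontsevich's \cite{Ko}. The equivariant propagator is that of
Khoroshkin and Willwacher \cite{KW}, who compute its integrals up to gauge
equivalence. Proposition \ref{reduction} computes them graph by graph. It is a
dimensional reduction in the spirit of \cite{PS}, and uses the Gaussian forms of
\cite{MQ} with Schwinger parameters as in \cite{BG}.

The first section is algebraic. The second contains two vanishing statements for
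integrals. In the third we write down $\Phi$ and prove the main result,
Proposition \ref{main}. In \cite{M} the map $\Phi$ is described only in outline.
We take it in the Fulton--MacPherson model of \cite{W}, as spelled out in
Subsection \ref{themap}.

The ground field $\k$ has characteristic $0$. Wherever integrals occur it
contains $\R$, as in the definition of Weyl algebras in \cite{W}. Commutators
are graded, and repeated indices are summed.

\section{Quantization of the Weil algebra}

\subsection{Two Weil algebras}
\label{weil}

Let $\g$ be a finite-dimensional Lie algebra with a basis $e_a$ and a
non-degenerate invariant scalar product, which we use to move indices and to
identify $\g^\vee$ with $\g$. Put $U=U\g$, and write $L_a$ for the action of
$e_a$ on any module. Let $(\Lambda,d_\Lambda)$ be the Chevalley--Eilenberg
algebra, with odd generators $x^a$ and contractions
$\iota_a=\partial/\partial x^a$. Thus $\Ch(\g,M)$ is $\Lambda\otimes M$ with the
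differential $d_{CE}=d_\Lambda+x^a\otimes L_a$, and $[d_{CE},\iota_a]=L_a$.
Induction on the degree in $\Lambda$ gives the following.
\begin{itemize}
\item[($*$)] A map $\Lambda\otimes M\to\Lambda\otimes M'$ commuting with all
$\iota_a$ does not raise the degree. If it preserves the degree, it is the tensor
product of $\id_\Lambda$ with its restriction to $M$.
\end{itemize}

Put $\gamma_a=d_\Lambda x_a$, and define the invariant element $q\in\Lambda^3$ by
$\iota_aq=\gamma_a$. Let $\mu$ be the product of $\Lambda$ and let
$\partial=-\iota_a\otimes\iota^a$, so that
$\partial(x_a\otimes x_b)=\langle e_a,e_b\rangle$. The Clifford product is
$\alpha*\beta=\mu e^{\partial/2}(\alpha\otimes\beta)$. For this product
$$
[x_a,\cdot]=\iota_a,\qquad [\gamma_a,\cdot]=L_a,\qquad
[q,\cdot]=d_\Lambda+(\text{an operator of degree }-3).
$$

The \emph{noncommutative Weil algebra} is $\Wq=(\Lambda,*)\otimes U$. Put
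$\theta=x^ae_a$, $\D=\theta+q$ and $d=[\D,\cdot]$. Then $y_a=dx_a=e_a+\gamma_a$
and $[d,\iota_a]=[y_a,\cdot]=L_a$. We have $\iota_a\D^2=L_a\D=0$ and
$\iota_a(q*q)=L_aq=0$, so
\begin{equation}
\D^2\in U^\g,\qquad q*q\in\k.
\label{square}
\end{equation}
In particular $d^2=0$. With $m_a(u)=\frac12(e_au+ue_a)$ we have
\begin{equation}
d=d_{CE}+\iota^a\otimes m_a+(\text{an operator of degree }-3).
\label{dW}
\end{equation}

The usual Weil algebra is $W=\Lambda\otimes S\g$, with even generators $X_a$ and
differential $d=d_{CE}+\iota^a\otimes X_a$. It is freely generated by $x_a$ and
$y_a=dx_a=X_a+\gamma_a$. Let $\sigma\colon W\to\Wq$ be the symmetrization in the
generators $x_a,y_a$. The derivations $d,\iota_a,L_a$ preserve the span of
$1,x_b,y_b$ and act on it in the same way in both algebras. Hence $\sigma$
commutes with them.

The Duflo character is
$j^{\frac12}(\eta)=\det^{\frac12}\bigl(\sinh(\ad_\eta/2)/(\ad_\eta/2)\bigr)$.
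The Duflo map $\Duf\colon S\g\to U$ is contraction with $j^{\frac12}$ followed by
the PBW map. Equivalently, $\Duf(e^{X_\eta})=j^{\frac12}(\eta)e^\eta$ for a formal
$\eta\in\g$, where $X_\eta=\eta^aX_a$.

\begin{prop}[\cite{AM2}]
\label{sym}
We have $\sigma=\id\otimes\Duf+\sigma_2+\sigma_4+\cdots$, where $\sigma_i$ lowers
the degree in $\Lambda$ by $i$.
\end{prop}

\begin{proof}
By ($*$) it suffices to compute $\sigma(e^{X_\eta})=\sigma(e^{-\gamma}e^{y_\eta})$,
where $\gamma=\eta^a\gamma_a$. In $\Wq$ we have $y_\eta=\eta+\gamma$, and $\eta$
commutes with the Clifford algebra. So the answer is $e^\eta J(\gamma)$, where
$J(\gamma)$ is the image of $e^{-\gamma}e^y$ under the symmetrization
$\Lambda[y]\to(\Lambda,*)$ with $y\mapsto\gamma$.

The series $J$ makes sense for any $\gamma\in\Lambda^2$ and is multiplicative for
orthogonal sums. Over $\bar\k$ a generic $\gamma$ is an orthogonal sum of elements
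$\lambda x_1x_2$ with $x_1,x_2$ orthonormal, so consider one of these. Then
$e^{-\gamma}=1-\gamma$ in $\Lambda$, and $x_1,x_2$ anticommute with $\gamma$ in the
Clifford algebra. By the Duhamel formula the symmetrization of $x_1x_2e^y$ is
$2x_1x_2\int_0^1(1-r)e^{(1-2r)\gamma}dr$. Integrating by parts and using
$\gamma*\gamma=-\lambda^2/4$, we get
$$
J=e^\gamma-2\gamma\int_0^1(1-r)e^{(1-2r)\gamma}dr=\int_0^1e^{(1-2r)\gamma}dr
=\frac{\sin(\lambda/2)}{\lambda/2}.
$$
The eigenvalues of $[\gamma,\cdot]$ on the span of $x_1,x_2$ are $\pm i\lambda$.
Hence $J(\eta^a\gamma_a)=j^{\frac12}(\eta)$.
\end{proof}

\subsection{The Cartan complex}
\label{cartan}

Let $V$ be a second copy of $U\g$, with generators $v_a$. For a $\g$-module $M$
put
$$
M^\natural=(M\otimes V)^\g\big/
\bigl\{[v_a,N^a]\ :\ e_a\otimes N^a\in(\g\otimes M\otimes V)^\g\bigr\}.
$$
This is an additive functor of $M$. Let $\xi^a$ be even coordinates on $\g$, and
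put
$$
\xi=\xi^av_a,\quad X=X^av_a,\quad \vartheta=x^av_a,\quad
\iota_\xi=\xi^a\iota_a,\quad d_\xi=d-\iota_\xi .
$$
On an invariant element $m$ of $\Wq[\xi]\otimes V$ we have
$d_\xi^2m=-\xi^aL_a^{\Wq}m=[v_a,\xi^am]$. So $(\Wq[\xi]^\natural,d_\xi)$ is a
complex, and the same holds for $W$. Series in $h$ are treated coefficient by
coefficient.

\begin{prop}
\label{inj}
An element of $U^\natural$ which is a boundary in $\Wq[\xi]^\natural$ is zero.
\end{prop}

\begin{proof}
The commutator of $\iota_\xi$ with $x^a\wedge\partial/\partial\xi^a$ is the total
degree in $x$ and $\xi$. Hence an odd element killed by $\iota_\xi$ is in the image
of $\iota_\xi$. Write the given element as $d_\xi m$ with $m$ odd, and let $m_n$ be
the component of $m$ of top degree in $\xi$. Then $\iota_\xi m_n=0$, so
$m_n=\iota_\xi m'$ with $m'$ of degree $n-1$. The element $m+d_\xi m'$ has the same
boundary and smaller degree. Repeating this, we arrive at $m=0$.
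\end{proof}

Introduce a parameter $s$ with de Rham differential $d_s$, and let
$\nabla=d_s+d_\xi$. If an even element $Z=Z_0(s)+ds\,Z_1(s)$ is polynomial in $s$
and $\nabla Z=0$, then
\begin{equation}
Z_0(1)-Z_0(0)=d_\xi\int_0^1Z_1\,ds.
\label{trans}
\end{equation}
In $W[\xi,s,ds]\otimes V$ we have $d\vartheta=X-\vartheta^2$. Consider the
connection $c=s\vartheta$ and its equivariant curvature
\begin{equation}
G=\nabla c+c^2+\xi=(1-s)\xi+sX+ds\,\vartheta+(s^2-s)\vartheta^2.
\label{G}
\end{equation}
Since $\nabla^2c=[\xi,c]$, it satisfies the Bianchi identity
\begin{equation}
\nabla G+[c,G]=0.
\label{bianchi}
\end{equation}

\begin{prop}
\label{alg}
The element $\Duf(e^{hX})-e^{h\xi}$ is a boundary in $\Wq[\xi]^\natural[[h]]$.
\end{prop}

\begin{proof}
By (\ref{bianchi}) we have $\nabla e^{hG}=-[v_a,sx^ae^{hG}]$, which is zero in
$W[\xi]^\natural[s,ds][[h]]$. By (\ref{trans}), $e^{hX}-e^{h\xi}$ is a boundary.
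Now apply $\sigma$ and Proposition \ref{sym}.
\end{proof}

\begin{remark}
This contains the Duflo theorem for $\g$. Pairing with invariant functionals on
$V$ shows that $\Duf(f)$ is cohomologous to $f(\xi)$ in the differential algebra
$\Wq[\xi]^\g$, for every $f\in(S\g)^\g$. So $\Duf(f)\Duf(f')-\Duf(ff')$ is a
boundary, and it vanishes by the argument of Proposition \ref{inj}.
\end{remark}

\subsection{The Hochschild complex}

Identify $V^\vee$ with $\Sgd$ by sending $f$ to the series $f(e^{\eta^av_a})$. Let
$C_*=\prod_n\Lambda\otimes(\Lambda/\k)^{\otimes n}$ be the completed normalized
Hochschild complex of $(\Lambda,d_\Lambda)$. The Hochschild--Kostant--Rosenberg map
$$
C_*\to\Ch(\g,\Sgd),\qquad
\alpha[\alpha_1|\cdots|\alpha_n]\mapsto
\tfrac1{n!}\,\alpha\,d_{dR}\alpha_1\cdots d_{dR}\alpha_n,
$$
is a quasi-isomorphism. Indeed, the filtration by the number of generators is
complete, and on the graded pieces this is the classical isomorphism for a free
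graded commutative algebra. The map has an explicit right inverse, the holonomy
\begin{equation}
\hol(\alpha\otimes f)=\sum_n\alpha[x^{a_1}|\cdots|x^{a_n}]\,f(v_{a_1}\cdots v_{a_n}).
\label{hol}
\end{equation}

Deform the product of $\Lambda$ to $\mu(1+\frac\varepsilon2\partial)$ with
$\varepsilon^2=0$, and let $b+\varepsilon d_0$ be the total Hochschild differential.
Apply it to (\ref{hol}). The inner terms cancel, because
$d_\Lambda\vartheta+\vartheta^2=0$ and scalars vanish in $\Lambda/\k$. Besides
$d_\Lambda\alpha\otimes f$, there remain the two outer terms
$$
\bigl(x^a\alpha+\tfrac\varepsilon2\iota^a\alpha\bigr)\otimes f(\,\cdot\,v_a)
-\bigl(x^a\alpha-\tfrac\varepsilon2\iota^a\alpha\bigr)\otimes f(v_a\,\cdot\,).
$$
Hence $b\circ\hol=\hol\circ d_{CE}$, so that $\hol$ is a homotopy inverse of the
Hochschild--Kostant--Rosenberg map, and
$d_0\circ\hol=\hol\circ(\iota^a\otimes m_a^\vee)$. Let
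$d_{Br}=\iota^a\otimes\partial/\partial\eta^a$ be the Brylinski differential. The
next statement is \cite[Proposition 6]{M}; it is not needed later.

\begin{cor}
\label{first}
Under the Hochschild--Kostant--Rosenberg map, $d_0$ is chain homotopic to
$j^{-\frac12}\circ d_{Br}\circ j^{\frac12}$.
\end{cor}

\begin{proof}
By (\ref{dW}) and Proposition \ref{sym}, the part of degree $-1$ of the identity
$d\sigma=\sigma d$ is
$$
(\iota^a\otimes m_a)\,\Duf-\Duf\,(\iota^a\otimes X_a)=-[d_{CE},\sigma_2].
$$
Transpose it, using the pairing $\Lambda\otimes\Lambda\to\Lambda^{\mathrm{top}}$.
The operators $\iota^a$ and $d_{CE}$ are graded skew-adjoint, since $\g$ is
unimodular. The transposes of $\Duf$ and $X_a$ are $j^{\frac12}$ and
$\partial/\partial\eta^a$. We get
$j^{\frac12}d_0-d_{Br}j^{\frac12}=\pm[d_{CE},\sigma_2^\vee]$, and $j^{\frac12}$
commutes with $d_{CE}$.
\end{proof}

\section{The Weyl 3-algebra}

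\subsection{Equivariant operations}

Write points of $\R^3$ as $p=(u,w,z)$, and call the line $u=w=0$ the \emph{axis}.
Let $\omega$ be the invariant form of total volume $1$ on $S^2$, pulled back to
$\R^3\setminus0$. Put
$$
P=h\omega+\phi,\qquad \phi(p)=\frac{z}{2|p|}.
$$
Let $\rho$ be the vector field of counterclockwise rotation about the axis with
period $1$, and let $d_\rho=d_{dR}-h^{-1}\iota_\rho$. Then $\iota_\rho\omega=d\phi$,
so $d_\rho P=0$. Also $P(-p)=-P(p)$.

Given distinct points $p_i$ with labels $\alpha_i\in\Lambda$, consider the
$\Lambda$-valued form
$$
\Omega(\alpha_1,\dots,\alpha_N)=
\mu\exp\Bigl(\sum_{i<j}P(p_j-p_i)\,\partial_{ij}\Bigr)
(\alpha_1\otimes\cdots\otimes\alpha_N).
$$
It is graded symmetric in the labeled points. With $h\omega$ in place of $P$, these
forms are the operations of the Weyl $3$-algebra \cite{W}. Expanding the exponential
gives a sum over graphs. Each edge carries a factor $P$, and the valence of a vertex
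is at most the degree of its label.

On the axis $P=\pm\frac12$, and on the horizontal plane $P=0$. So two points on the
axis multiply by the Clifford product, and two points in the horizontal plane by the
exterior product. Since $\phi$ is uniformly distributed on $[-\frac12,\frac12]$, we
have $\int_{S^2}e^{P\partial}=h(e^{\partial/2}-e^{-\partial/2})$. That is,
\begin{equation}
\int_{p_2-p_1\in S^2}\Omega(\alpha,\beta)=h\,[\alpha,\beta],
\label{sphere}
\end{equation}
with the Clifford commutator on the right.

\subsection{Vanishing of integrals}

A \emph{bulk} point is one that ranges over $\R^3$. A \emph{cluster space} $Y$
consists of configurations of $l\ge1$ points in a fixed order on a line and $k$ bulk
points, modulo dilations and translations along the line. Its dimension is $3k+l-2$.
Configurations of bulk points alone, modulo dilations and all translations, form a
cluster space with $l=1$. All the integrals below converge, because the directions
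of the edges extend smoothly to the Fulton--MacPherson compactification
\cite{AS,BT}.

\begin{prop}[\cite{Ko}]
\label{valence}
Consider a graph on a space of configurations in $\R^3$, or on a cluster space with
at least three points. Its integral vanishes if it has a bulk vertex of valence at
most two, or an isolated vertex moving along a curve. The same holds for fibre
integrals in families.
\end{prop}

\begin{proof}
Fix all points except the vertex $p$ in question. In a cluster space they can be used
to normalize the translations and dilations. If $p$ is isolated, the form does not
depend on it. If $p$ is a bulk vertex of valence one, the form has degree at most two
in $p$. If $p$ has two neighbours $p',p''$, possibly equal, the involution
$p\mapsto p'+p''-p$ preserves $P(p-p')P(p''-p)$ and reverses the orientation.
\end{proof}

\begin{prop}
\label{reduction}
Let $Y$ be a cluster space with at least three points whose line is the axis. Then
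$\int_Y\prod_{e\in E}P(p_e)=0$ for every graph with set of edges $E$ and edge vectors
$p_e$.
\end{prop}

\begin{proof}
If some component of the graph has no vertex on the axis, translating it does not
change the $p_e$, and the integrand has no top degree part. Assume that there is no
such component. Integration in polar coordinates gives
$$
P(p)=\int_{\lambda>0}\tau(\lambda p),\qquad
\tau=\pi^{-\frac12}e^{-z^2}dz\wedge\exp\bigl(-u^2-w^2+\tfrac h\pi\,du\,dw\bigr).
$$
So we must integrate $\prod_e\tau(\lambda_ep_e)$ over $Y\times\R_{>0}^E$. In the
variables $\lambda_e|p_e|$ this form has Gaussian decay, with coefficients smooth on
the compactification of $Y$. It is therefore absolutely integrable, and we may use any
order of integration.

Up to measure zero, $Y=\Sigma\times\R^{2k}$. Here $\Sigma$ is the space of normalized
heights, of dimension $k+l-2>0$, and $u,w\in\R^k$ now denote the horizontal coordinates
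of the bulk points. We integrate over $u,w$ first. The factor depending on them is
\begin{equation}
\exp\bigl(-u^TMu-w^TMw+\tfrac h\pi\,d(Bu)^Td(Bw)\bigr),\qquad M=B^TB,
\label{gauss}
\end{equation}
where $B$ is the incidence matrix of edges and bulk vertices, with row $e$ multiplied
by $\lambda_e$. By our assumption $M$ is positive definite. As $B$ depends on
$\lambda$ through a diagonal factor, $B^TdB$ is symmetric and $dB^TdB=0$. With
$\Gamma=M^{-1}B^TdB$ this gives
$$
d(Bu)^Td(Bw)=(du+\Gamma u)^TM(dw+\Gamma w)-u^TM\Gamma^2w .
$$
Only the $k$-th power of the first summand contains all the $du_i$ and $dw_i$, and it
contributes the factor $(h/\pi)^k\det M$. The matrix $M\Gamma^2$ is skew-symmetric.
Performing the Gaussian integrals over $u$ and then over $w$, we find that the fibre
integral of (\ref{gauss}) is
$$
\Bigl(\frac h\pi\Bigr)^k\det M\int e^{-u^TMu-w^TMw-\frac h\pi u^TM\Gamma^2w}
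=h^k\det\Bigl(1+\frac{h^2}{4\pi^2}\Gamma^4\Bigr)^{-\frac12}=h^k.
$$
The last equality holds because $\Tr\Gamma^{2n}=0$ for any matrix of $1$-forms and
$n\ge1$. What remains is
$h^k\prod_e\pi^{-\frac12}e^{-\lambda_e^2z_e^2}d(\lambda_ez_e)$. This form has degree
$|E|$, which is less than the dimension of $\Sigma\times\R_{>0}^E$.
\end{proof}

\section{Wilson loop}

\subsection{The circle and its axis}
\label{themap}

Take the unknot to be the circle $(\cos2\pi t,\sin2\pi t,0)$, with base point $o$ at
$t=0$, and orient the axis upwards. Let $C_{n,m,k}$ be the space of configurations of
$n$ points $0<t_1<\dots<t_n<1$ on the circle, $m$ points $z_1<\dots<z_m$ on the axis
and $k$ bulk points, all distinct from each other and from $o$. For an odd label
$\Theta$ with coefficients in $V$, possibly containing $dt$, put
\begin{equation}
\langle\Theta\rangle=\sum_{n,m,k}\frac1{k!}\int_{C_{n,m,k}}
\Omega\bigl(\Theta^{\otimes n},\theta^{\otimes m},(q/h)^{\otimes k}\bigr).
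\label{vev}
\end{equation}
Coefficients in $V$ are multiplied in their order along the circle, and those in $U$ in
their order along the axis. We use the product orientation, and move forms to the left
of their coefficients by the Koszul rule. Each point has an odd label and an odd number
of coordinates, so the order in which the points are listed does not matter.

Below, $dt$ always comes with a factor $h$. A nonzero term of (\ref{vev}) then has order
at least $\frac12(n+m+3k)-k$ in $h$, so (\ref{vev}) is a well-defined power series with
coefficients in $\Wq\otimes V$, possibly depending on parameters.

Put $T=\langle\vartheta\rangle$. By Proposition \ref{valence}, a graph contributing to
$T$ uses all the generators in all the labels, so it has $\frac12\dim C_{n,m,k}$ edges.
Hence every edge contributes $h\omega$, and $T\in(U\otimes V)^\g[[h]]$. Thus $T$ is the
usual series of Bott--Taubes integrals for the circle and its axis; the function $\phi$
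does not enter it.

We now write the constructions of \cite[Sections 2.4, 3]{M} in these terms. The algebra
$\Chq(\g)$ is the Weyl $3$-algebra twisted by the Maurer--Cartan element $q/h$. Twisting
adds to each operation any number of bulk points labeled by $q/h$. Along a line the
twisted operations are just $d_\Lambda$ and the exterior product: with three or more
points, Proposition \ref{valence} forces $2|E|\ge3k+l>\dim Y$.

A Hochschild chain $\alpha[\alpha_1|\cdots|\alpha_n]$ is placed on the circle, with
$\alpha$ at $o$ and $\alpha_i$ at $t_i$. The Swiss cheese action takes it to a Hochschild
cochain, whose arguments run in order along the axis. Evaluation of cochains on
$(\theta,\dots,\theta)$ is the standard quasi-isomorphism to $\Ch(\g,U)$. The map $\Phi$
is the composition of $\hol$, this action and this evaluation.

So $\Phi(\alpha\otimes f)$ is obtained from the sum $\langle\vartheta\rangle$ by using the
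propagator $h\omega$, putting the label $\alpha$ at $o$, and applying $f\in V^\vee$. By the
count of edges made above, no edge ends at $o$. Therefore
\begin{equation}
\Phi(\alpha\otimes f)=\alpha\otimes f(T).
\label{phi}
\end{equation}

\subsection{The Stokes formula}

From now on set $X=0$ in (\ref{G}) and (\ref{bianchi}), so that $\nabla$ acts on labels as
$d_s+d_\Lambda-\iota_\xi$. Put
$$
\Theta=c+h\,dt\,G,\qquad Z=\langle\Theta\rangle .
$$
These two identities give
\begin{equation}
d_\rho\Theta=-G,\qquad \nabla\Theta+\Theta^2-G=-\xi.
\label{mc}
\end{equation}
Note that $\Theta$ has degree at most two in $\Lambda$, and that its part of degree two
contains $dt$.

\begin{prop}
\label{stokes}
We have $(d_s+d_\xi)Z=0$ in $\Wq[\xi]^\natural[s,ds][[h]]$.
\end{prop}

\begin{proof}
Let $N=n+m+k$. For an even label $\beta$, define $I(\beta)$ by replacing one $\Theta$ in
(\ref{vev}) by $\beta$ in all possible ways, listing that point first, and multiplying by
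$(-1)^{N-1}$. The operator $\iota_\xi$ acts on $\Omega$ as a derivation in the labels. By
Proposition \ref{valence}, the terms where it hits $q$ or $\theta$ integrate to zero. Hence
\begin{equation}
(d_s-\iota_\xi)Z=-I\bigl((d_s-\iota_\xi)\Theta\bigr).
\label{iota}
\end{equation}

We use the standard compactification of $C_{n,m,k}$ \cite{AS,BT,Le2}. It is a compact
manifold with corners, to which the directions of the edges and the $t_i$ extend smoothly.
On a face of codimension one, either one set of points collides or one set of points
escapes to infinity. In the first case the colliding points form a cluster space $Y$. By
the Leibniz rule they act on the other points as a single point, labeled by their own form
$\Omega$. In the second case the finite points act in this way on the escaping ones, as a
single point at the origin. Together with the escaping points it forms a cluster space $Y$
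along the axis.

Apply the Stokes formula to the integrands of $Z$, with the sign $(-1)^{N-1}$. A form
$\iota_\rho\Omega$ has no top degree part, so we may replace $d_{dR}$ by $d_\rho$. The
interior term is then $-I(G)$ by (\ref{mc}).

\emph{Faces where $Y$ has at least three points contribute zero.} In the bulk, on the axis
and at infinity this is Proposition \ref{reduction}. At $o$ it is Proposition
\ref{valence}, since $o$ is an isolated vertex.

Consider a cluster of $l$ circle points and $k'$ bulk points at a moving point $t$ of the
circle. We need its fibre integral over $Y$, which is a form in $t$. At most one of its
labels can contribute $dt$, so at most one of its circle points has valence two. By
Proposition \ref{valence}, the number of edges inside the cluster satisfies
$$
2|E|=3k'+l+\delta=\dim Y+2+\delta,\qquad \delta\in\{0,1\},
$$
and $\delta=1$ only if a label supplies $dt$. If $\delta=1$, we need the part of $\prod_eP$
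of degree $\dim Y$. This number is odd, so that part is zero. If $\delta=0$, then $\dim Y$
is even and only the part of degree $\dim Y$ contributes. It contains exactly one factor
$\phi$. The half-turn about the tangent line of the circle preserves $\omega$ and the
orientation of $Y$, and changes the sign of $\phi$. So this integral is zero too.

\emph{Faces where $Y$ has two points.} When a second point approaches a moving point that
ranges over $A$, the face is $+A\times S^2$ or $+A\times\mathrm{pt}$, times the remaining
factors. Since $N$ drops by one, the new label enters with a minus sign. Using
(\ref{sphere}) we find the following terms.
\begin{enumerate}
\item Two bulk points give a multiple of the label $q*q$. Collisions on the axis give the
label $\theta*\theta+[q,\theta]=\D^2-q*q$. By (\ref{square}) these labels have degree zero
in $\Lambda$. The new vertex is isolated and the contribution is zero.
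\item Collisions on the circle give $-I(\Theta^2+[q,\Theta])$, where $\Theta^2$ is the
exterior square. Here $[q,\Theta]=d_\Lambda\Theta$, as $\Theta$ has degree at most two.
\item A bulk point approaching $o$ gives zero. The faces $t_n=1$ and $t_1=0$ give
$sN^av_a-sv_aN^a$, where $N^a$ is the sum $Z$ with the extra label $x^a$ at $o$. This is
zero in $\Wq[\xi]^\natural$.
\item A bulk point escaping to infinity gives $-[q,Z]$. A point escaping up or down the axis
gives $Z*\theta$ or $-\theta*Z$. The total is $-[\D,Z]=-dZ$.
\end{enumerate}

Thus $dZ=-I(d_\Lambda\Theta+\Theta^2-G)$. Adding (\ref{iota}) and using (\ref{mc}), we get
$(d_s+d_\xi)Z=I(\xi)$. The point labeled by $\xi$ has no edges and no $dt$, so $I(\xi)=0$.
\end{proof}

\subsection{The unknot}

For $f\in\Sgd=V^\vee$, the element $f(e^{hX})\in S\g[[h]]$ is the image of $f$ under the map
induced by $h$ times the scalar product. So the following is \cite[Proposition 7]{M}.

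\begin{prop}
\label{main}
The map $\Phi\colon\Ch(\g,\Sgd)\to\Ch(\g,U)[[h]]$ is chain homotopic to the map induced by
the composition
$$
\Sgd\xrightarrow{\ f\mapsto f(e^{hX})\ }S\g[[h]]
\xrightarrow{\ j^{\frac12}\ }S\g[[h]]\xrightarrow{\ PBW\ }U[[h]].
$$
\end{prop}

\begin{proof}
At $s=1$ we have $\Theta=\vartheta$ and $Z=T$. At $s=0$ we have $\Theta=h\,dt\,\xi$, and no
edge ends on the circle. The terms with $m+k>0$ then vanish, because the other points may be
translated vertically. So $Z=e^{h\xi}$ there. By Proposition \ref{stokes} and (\ref{trans}),
$T-e^{h\xi}$ is a boundary. By Propositions \ref{alg} and \ref{inj},
$$
T-\Duf(e^{hX})=[v_a,R^a]
$$
for some invariant $e_a\otimes R^a$ with $R^a\in(U\otimes V)[[h]]$.

Regard $R^a$ as a map $V^\vee\to U[[h]]$, and put $H=-\iota_a\otimes R^a$. This operator
commutes with all $\iota_b$ and $L_b$, so $[d_{CE},H]$ commutes with all $\iota_b$. It
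preserves the degree, and its value on $1\otimes f$ is $-R^a(L_af)=f([v_a,R^a])$. By ($*$)
and (\ref{phi}), $[d_{CE},H]$ is the difference of the two maps in the statement.
\end{proof}

For a knot $K\subset\R^3$ and an invariant $f\in\Sgd$, let $K_f$ be the cycle
$\hol(1\otimes f)$ placed on $K$. The Wilson loop invariant of \cite{M} is the factor by
which adjoining $K_f$ multiplies the standard cycle of $\int_{S^3}\Chq(\g)$, which is
supported at $\infty$. The following is \cite[Proposition 8]{M}.

\begin{cor}
\label{unknot}
The Wilson loop invariant of the unknot is the composition of the map of Proposition
\ref{main} with the augmentation $\epsilon\colon U\to\k$. That is, it sends $f$ to
$\bigl(f(h\,\partial/\partial\eta)\,j^{\frac12}\bigr)(0)$.
\end{cor}

\begin{proof}
The operad action identifies the factorization complex of $\R^3$ with the algebra itself
\cite[Subsection 3.3]{W}. It sends $K_f$ to the sum of the terms of $f(T)$ with no points
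on the axis. This sum is the scalar $\epsilon f(T)$. So $K_f$ is homologous, away from
$\infty$, to $\epsilon f(T)$ times the empty configuration, and the invariant equals
$\epsilon f(T)$. Since $f$ is invariant, it kills $[v_a,R^a]$. Hence
$f(T)=\Duf\bigl(f(e^{hX})\bigr)$.
\end{proof}

\end{document}
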